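\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Treatment Effects under Arbitrary Dependence\\ on an Unobserved Spatial Confounder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
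Existing theory for spatial confounding restricts the association between the exposure and the unmeasured confounder. We leave this association arbitrary and keep only a Gaussian model for the marginal distribution of the confounder. Our main theorem shows that, for every exposure distribution and every finite set of locations, the smallest honest confidence set from one realization has the same size, up to constants, as the smallest effect that can be detected when the exposure is not observed at all. The theorem is nonasymptotic for a known covariance and extends to unknown variance components. For Leroux and Mat\'ern models with unknown parameters, the effect is identified up to at most four values unless the joint covariance is coregionalized, and an explicit confidence set shrinks at the optimal rate $n^{-1/4}$. For Mat\'ern fields on a fixed domain of dimension $d\le3$, one realization determines the effect up to two values, under every dependence, exactly when the two smoothness parameters are distinct and differ by at most $d/4$.
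\end{abstract}

\section{Introduction}

An unmeasured variable that varies over space can bias the estimated effect of an exposure, and a large literature asks whether spatial structure can remove this bias \cite{reich}. When the confounder is a random field, the answer depends on what is assumed about its joint distribution with the exposure.

Two kinds of assumptions have been studied. The first is a parametric model for the cross-covariance \cite{schnell,guan}. Tang, Li and Li \cite{tang} give conditions under which several such Gaussian models identify the effect from finitely many locations, and show that the linear model of coregionalization does not. The second is that some part of the exposure, usually its fine-scale variation, is unconfounded \cite{dupont,gilbert,burman}. With confounding that vanishes at fine scales, Datta and Stein \cite{datta} show that the effect can be estimated on a fixed domain in $\R^d$ if the exposure is less than $d/2$ orders smoother than the confounder. Huang \cite{huang} obtains the corresponding spectral criterion and minimax rates, and notes that the assumption cannot be tested. Both kinds of assumptions constrain how the exposure depends on a variable that is never seen.

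This paper makes no assumption on that dependence. We retain the Gaussian spatial model for the unobserved term that any spatial mixed model uses. The exposure may be binary, non-Gaussian or nonstationary, and may be any function of the entire confounder field. We ask how accurately the effect can then be learned from a single map. The answer is an equivalence: \emph{arbitrary confounding costs as much as not observing the exposure}. The effect can be confined to a set of length about $\delta$ if and only if an effect of size about $\delta$, from an independent and hidden exposure, would visibly change the distribution of the outcome.

Section~\ref{sec:equiv} proves this equivalence for known covariances and for variance component models, and evaluates it for Gaussian exposures. Section~\ref{sec:par} treats unknown range and smoothness parameters. It gives a converse to the nonidentifiability theorem of \cite{tang}, an optimal confidence set on increasing domains, and the exact fixed-domain threshold. None of these results requires confounding to vanish at any scale.

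Several ingredients are classical. We invert a test on $Y-bZ$, as Anderson and Rubin \cite{ar} did, and bound the length of a set from below by Pratt's argument \cite{pratt}. Identification through covariance restrictions \cite{hnt}, finite identified sets \cite{sentana} and $n^{-1/4}$ rates under second-order identification \cite{dovonon} are familiar in econometrics. The analysis of Gaussian detection problems one polynomial degree at a time is the basis of the low-degree method \cite{kwb}. The new step is to combine that expansion with P\'olya's inequality for sublevel sets. This converts any test for a hidden, independent exposure into a confidence set that is short under every dependence.

\section{Spatial Model with Unrestricted Confounding}\label{sec:model}

We observe one realization of the outcome $Y\in\R^n$ and the exposure $Z\in\R^n$ at $n$ locations, where
\begin{equation}\label{eq:model}
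Y=Z\beta+R,\qquad R=U+\epsilon\sim\N(0,\Sigma),\qquad \Sigma\in\cC .
\end{equation}
Here $U$ is the confounder, $\epsilon$ is noise, and $\cC$ is a given class of covariance matrices. The joint distribution of $(R,Z)$ is otherwise arbitrary; in particular $Z$ may depend on $\epsilon$ as well as on $U$. As in \cite{tang}, we omit measured covariates. In \S\ref{sec:equiv}, fixed covariates that enter linearly can be removed by multiplying \eqref{eq:model} by a matrix of contrasts.

\begin{definition}
A jointly measurable set $\cB=\cB(Y,Z)\subset\R$ is \emph{honest} at level $\alpha$ if $P(\beta\in\cB)\ge1-\alpha$ for every $\beta$ and every joint distribution satisfying \eqref{eq:model}. Write $|\cB|$ for its Lebesgue measure. Given an exposure distribution $Q$, the \emph{minimax length} $L(\alpha,q)$ is the infimum of those $\ell$ for which some honest set satisfies $P(|\cB|\le\ell)\ge q$ for every $\beta$ and every such joint distribution with $Z\sim Q$.
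\end{definition}

We compare $L(\alpha,q)$ with a testing problem in which there is no confounding but the exposure is hidden. Fix a positive definite $\Sigma_0\in\cC$, let $G\sim\N(0,\Sigma_0)$ be independent of $Z\sim Q$, and define
\begin{equation}\label{eq:v}
v(b)=\inf_{\Sigma\in\cC}\TV\{\mathrm{law}(G+bZ),\N(0,\Sigma)\},\qquad
\delta(u)=\inf\{b>0:v(b)\ge u\},
\end{equation}
where $\TV$ is total variation distance and $\inf\emptyset=\infty$. We call $\delta(u)$ the \emph{detection radius}. The Frobenius and operator norms are denoted by $\|\cdot\|_F$ and $\|\cdot\|_\op$.

\section{Confounding and Detection}\label{sec:equiv}

\subsection{Known Covariance}

\begin{theorem}\label{thm:main}
Consider model \eqref{eq:model} with $\cC=\{\Sigma_0\}$. For every $n$, every distribution $Q$ on $\R^n$, and all $\alpha,\eta>0$ and $q$ with $\alpha+\eta<q<1-\eta$,
\[
2\eta\,\delta(q-\alpha-\eta)\ \le\ L(\alpha,q)\ \le\ \frac{2}{\eta\sqrt\alpha}\,\delta(q+\eta).
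\]
\end{theorem}

The constants do not depend on $n$, the locations, $\Sigma_0$ or $Q$, and no moment or mixing condition is imposed. The set in the upper bound is $\{b:Y-bZ\in S\}$ for a nonrandom $S\subset\R^n$ with $P(R\in S)\ge1-\alpha$. Its coverage therefore holds even if the $Q$ used to build it is wrong. The proof constructs $S$ so that, for typical $z$, \emph{every} line in direction $z$ meets $S$ in a short set. This is why the dependence between $Z$ and $R$ does not matter.

\begin{corollary}\label{cor:consistent}
Let $G$ and $Z$ be independent fields on a sequence of locations, with $G$ centered Gaussian and its finite covariance matrices positive definite. Apply the setting of Theorem~\ref{thm:main} to the first $n$ locations. Then $L(\alpha,q)\to0$ for all $0<\alpha<q<1$ if and only if the distributions of the fields $G+bZ$ and $G$ are mutually singular for every $b\ne0$.
\end{corollary}

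The corollary covers both increasing and fixed domains. For an example of Theorem~\ref{thm:main} with a binary treatment, let $\Sigma_0=I_n$ and let the $Z_i$ be independent Bernoulli variables with mean $\pi_n$. The $\chi^2$ divergence in \eqref{eq:v} is $\{1+\pi_n^2(e^{b^2}-1)\}^n-1$, and the sum of the observations detects any $b\neq0$ when $n\pi_n^2\to\infty$. Honest sets can thus shrink under arbitrary confounding exactly when the expected number of treated locations grows faster than $\sqrt n$.

\subsection{Unknown Variance Components}

Suppose next that $\Sigma$ is an unknown linear combination of at most $p$ known matrices, as with an unknown sill and nugget. After multiplying the data by $\Sigma_0^{-1/2}$ we may take $\Sigma_0=I_n$. Let $\cL$ be a linear space of symmetric matrices that contains $I_n$ and has dimension at most $p$, let $\Pi$ be the Frobenius projection onto $\cL$, and set
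\begin{equation}\label{eq:vc}
\cC=\{\Sigma\in\cL:\kappa^{-1}I_n\preceq\Sigma\preceq\kappa I_n\}.
\end{equation}
The numbers $p$ and $\kappa>1$ are fixed, while $\cL$ and $Q$ may vary with $n$.

\begin{theorem}\label{thm:vc}
Consider model \eqref{eq:model} with the class \eqref{eq:vc}, and fix $0<\alpha<q<1$. Let $\delta_n>0$, and suppose that for some nonrandom $\Gamma_n\in\cL$,
\begin{equation}\label{eq:stable}
\delta_n^2\|\Gamma_n\|_\op\to0,\qquad \delta_n^2\|\Pi(ZZ^\top)-\Gamma_n\|_F\to0\ \text{ in probability}.
\end{equation}
\begin{enumerate}[label=(\roman*),nosep]
\item If $\liminf v(\delta_n)>q$, then $L(\alpha,q)=O(\delta_n)$.
\item If $\limsup v(\delta_n)<q-\alpha$, then $\delta_n=O\{L(\alpha,q)\}$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:stable} concerns only the marginal distribution of the exposure. It holds for every $\delta_n\to0$ if $\Pi E(ZZ^\top)$ has bounded operator norm and $\var(Z^\top NZ)$ is bounded over $N\in\cL$ with $\|N\|_F=1$. The detection radius now measures how far the hidden exposure moves the outcome from the whole class $\cC$.

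\subsection{Gaussian Exposures}

For a Gaussian exposure the answer is explicit, and three matrix norms govern three different problems.

\begin{theorem}\label{thm:gauss}
Consider model \eqref{eq:model} with $\cC=\{\Sigma_0\}$ and $Q=\N(0,\Sigma_Z)$, where $\Sigma_Z\ne0$. Put $\Lambda=\Sigma_0^{-1/2}\Sigma_Z\Sigma_0^{-1/2}$ and fix $0<2\alpha<q<1$. Up to factors that depend only on $\alpha$ and $q$, the minimax length is
\begin{enumerate}[label=(\roman*),nosep]
\item $(\tr\Lambda)^{-1/2}$, if $Z$ and $R$ are known to be independent;
\item $\|\Lambda\|_F^{-1/2}$, if their dependence is arbitrary;
\item $\|\Lambda\|_\op^{-1/2}$, if their dependence is arbitrary and $\cB$ must be an interval.
\end{enumerate}
\end{theorem}

Part (i) is classical and is included for comparison. When the eigenvalues of $\Lambda$ are bounded above and below, the three lengths are of order $n^{-1/2}$, $n^{-1/4}$ and $1$. With $M=\Sigma_0^{-1}\Sigma_Z\Sigma_0^{-1}$, the rate in (ii) is attained by
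\begin{equation}\label{eq:two}
\big\{b:|(Y-bZ)^\top M(Y-bZ)-\tr\Lambda|\le(2/\alpha)^{1/2}\|\Lambda\|_F\big\}.
\end{equation}
This is a union of at most two intervals, symmetric about the weighted least squares estimate $Z^\top MY/Z^\top MZ$. Thus the data reveal the magnitude of the confounding bias of that estimate. Part (iii) shows that they need not reveal its sign.

\section{Models with Unknown Range and Smoothness}\label{sec:par}

\subsection{Identifiability and Coregionalization}

Let $\{C_\psi:\psi\in\Psi\}$ be an infinite family of $n\times n$ covariance matrices. We allow the confounder to be a sum of $T$ spatial components:
\begin{equation}\label{eq:class}
\cC=\Big\{\sum_{t=1}^T\sigma_t^2C_{\psi_t}+\tau^2I_n:\ \sigma_t,\tau\ge0,\ \psi_t\in\Psi\Big\}.
\end{equation}
Adapting a definition of \cite{tang}, we call the family \emph{$K$-independent} if $I_n,C_{\psi_1},\dots,C_{\psi_K}$ are linearly independent whenever $\psi_1,\dots,\psi_K$ are distinct. Every value of the effect that is compatible with the distribution of $(Y,Z)$ lies in
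\[
\cB_0=\{b:\var(Y-bZ)\in\cC\}.
\]

\begin{theorem}\label{thm:id}
Consider model \eqref{eq:model} with the class \eqref{eq:class}, and let $Z$ have finite second moments.
\begin{enumerate}[label=(\roman*),nosep]
\item Suppose that the family is $4T$-independent. Then $\cB_0$ has at most $2T+2$ elements, unless there are $\psi_1,\dots,\psi_T$ such that
\begin{equation}\label{eq:lmc}
\var(R),\quad \cov(R,Z)+\cov(Z,R),\quad \var(Z)\ \in\ \spn\{I_n,C_{\psi_1},\dots,C_{\psi_T}\}.
\end{equation}
The bound $2T+2$ is attained by a Gaussian distribution of $(Y,Z)$.
\item Suppose that $\Psi\subset\R^r$ is open, $C_\psi$ is continuously differentiable, and $n(n+1)/2>T(r+1)+2$. Then for any given $\var(R)$ and $\var(Z)$, we have $\cB_0=\{\beta\}$ for Lebesgue almost every value of $\cov(R,Z)$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:lmc} is the covariance structure of a linear model of coregionalization with $T$ basic covariance functions. Theorem~4 of \cite{tang} shows that this model does not identify $\beta$. Part (i) says that no other structure can leave infinitely many candidates. With one spatial component, at most four remain.

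The independence condition holds for the usual families. For areal data, let $W$ be a proximity matrix and $D$ the diagonal matrix of its row sums. Up to scale, the Leroux family is $C_\psi=\{I_n+\psi(D-W)\}^{-1}$, $\psi>0$. For geostatistical data, let $W$ be the distance matrix. The Mat\'ern family has entries $C(\phi,\nu;W_{ij})$, where $C(\phi,\nu;w)=2^{1-\nu}\Gamma(\nu)^{-1}(w/\phi)^\nu K_\nu(w/\phi)$.

\begin{proposition}\label{prop:ind}
The Leroux family is $K$-independent if $D-W$ has at least $K+1$ distinct eigenvalues. The Mat\'ern family, with $\psi=(\phi,\nu)\in(0,\infty)^2$, is $K$-independent if there are at least $2^K-1$ distinct positive distances.
\end{proposition}

Six locations in general position therefore suffice for a single Mat\'ern confounder. As a side consequence, seven distinct distances verify the linear independence hypothesis of Theorem~5 of \cite{tang} for Mat\'ern covariances.

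\subsection{Increasing Domains}\label{sec:incr}

We return to inference from one map. Take $T=1$, let $\Psi\subset(0,\infty)$ be a compact interval, and suppose that $\sigma^2,\tau^2\le\kappa$ and $|\beta|\le\bar\beta$ for known constants. Restrict $\cC$ accordingly. We consider two sequences of designs, each with a list of matrices $M_k$.
\begin{enumerate}[label=(\alph*)]
\item The family is Leroux, and $W$ is the adjacency matrix of a connected graph with degrees bounded uniformly in $n$. Let $M_k=(D-W)^k$ for $0\le k\le4$.
\item The family is Mat\'ern with known $\nu$ and unknown range $\psi$. The locations lie in $\R^d$, their pairwise distances are bounded away from zero, and each of four fixed disjoint compact intervals $J_1,\dots,J_4\subset(0,\infty)$ contains at least a constant multiple of $n$ of the $W_{ij}$. Let $(M_k)_{ij}=1(W_{ij}\in J_k)$.
\end{enumerate}
For a symmetric matrix $A$, let $m(A)$ be the vector with entries $\tr(M_kA)/n$. Define
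\[
\cB_n=\Big\{b\in[-\bar\beta,\bar\beta]:\ \min_{\Sigma\in\cC}\big\|m\{(Y-bZ)(Y-bZ)^\top-\Sigma\}\big\|\le\varepsilon_n\Big\},
\qquad
\varepsilon_n^2=\max_{\Sigma\in\cC}\frac{2\sum_k\tr\{(M_k\Sigma)^2\}}{\alpha n^2}.
\]
Write $\cM(\psi_1,\psi_2,\psi_3)$ for the span of $m(I_n),m(C_{\psi_1}),m(C_{\psi_2}),m(C_{\psi_3})$. With $\psi$ the true parameter, put
\[
\Delta_r=\inf\big\{\dist\big(m(ZZ^\top),\cM(\psi_1,\psi_2,\psi_3)\big):\ \psi_j\in\Psi,\ |\psi_j-\psi|\le r\big\},\qquad r\ge0 .
\]

\begin{theorem}\label{thm:rate}
Under design (a) or (b), $\cB_n$ is honest at level $\alpha$ for every $n$. Let the true $(\sigma,\psi,\tau)$ be fixed, with $\sigma>0$. For any sequence of joint distributions of $(R,Z)$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item If $P(\Delta_0>c)\to1$ for some $c>0$, then $|\cB_n|\to0$ in probability.
\item If $P(\Delta_r>c)\to1$ for some $c,r>0$, then $|\cB_n|=O_p(n^{-1/4})$. This is the case if $m(ZZ^\top-\sigma_Z^2C_{\psi_Z}-\tau_Z^2I_n)\to0$ in probability, with $\sigma_Z>0$ and $\psi_Z\in\Psi\setminus\{\psi\}$.
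\end{enumerate}
\end{theorem}

The set $\cB_n$ uses no model for the exposure. Part (i) only asks that the empirical covariances of the exposure not be proportional to those of the confounder, up to a nugget. For $\tau>0$ and a centered Gaussian exposure with bounded $\|\Sigma_Z\|_\op$, the rate in (ii) cannot be improved even if $\Sigma$ is known. This follows from Theorem~\ref{thm:gauss}(ii), whose lower bound uses only effects near zero.

\subsection{Mat\'ern Fields on a Fixed Domain}

Finally, let $Y=Z\beta+U$ and $Z$ be observed on $[0,1]^d$, with $d\le3$. We omit the nugget, since independent noise at dense locations can be removed by local averaging. Each of $U$ and $Z$ is marginally a centered Gaussian Mat\'ern field with continuous paths. Their smoothness parameters $\nu_U$ and $\nu_Z$, their ranges and their positive variances are all unknown. The pair $(U,Z)$ need not be jointly Gaussian or jointly stationary. Call a jointly measurable set $\cB(Y,Z)$ \emph{valid} if it contains $\beta$ almost surely under every such model.

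\begin{theorem}\label{thm:infill}
\begin{enumerate}[label=(\roman*),nosep]
\item There is a single valid set that has at most two elements almost surely, under every joint distribution with $0<|\nu_Z-\nu_U|\le d/4$.
\item Suppose that $\nu_Z=\nu_U$ or $|\nu_Z-\nu_U|>d/4$, and that $U$ and $Z$ happen to be independent. Then every valid set almost surely contains Lebesgue almost all of $\R$.
\end{enumerate}
\end{theorem}

For an exposure smoother than the confounder, dropping the cross-covariance condition of \cite{datta} thus halves their threshold, from $d/2$ to $d/4$. The failure for a much rougher exposure occurs because the model cannot exclude a confounder that is equally rough and nearly proportional to $Z$ at fine scales. If $\nu_U>\nu_Z$ is known in advance, $\beta$ is simply the only $b$ for which $Y-bZ$ is smoother than $Z$.

All of these results rely on a scalar linear effect and on a correct marginal model for the confounder. The model of \cite{schnell}, which specifies $U$ conditionally on $Z$, is not among the families treated in this section. We have not determined the minimax length for every exposure distribution when the range or smoothness is unknown.

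\appendix
\section*{Supplementary Material}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Section~\ref{sec:facts} states the published results that the proofs use. Section~\ref{sec:p3} proves the results of \S\ref{sec:equiv}, and Section~\ref{sec:p4} those of \S\ref{sec:par}. The letters $c$ and $c'$ denote positive constants that may change from line to line.

\section{Classical results}\label{sec:facts}

\paragraph{Hermite expansions \cite[Chapters 2--4]{janson}.}
Let $a(x)=\langle\mathsf A,x^{\otimes k}\rangle$ be a homogeneous polynomial of degree $k$ on $\R^n$, with $\mathsf A$ a symmetric tensor, and put $\|a\|^2=k!\,\|\mathsf A\|_F^2$. For a symmetric matrix $S$, define $H_Sa=\exp(-\tfrac12\nabla^\top S\nabla)a$. The series is finite, and the part of degree $k$ is $a$. For $\xi\sim\N(0,\Omega)$,
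\begin{equation}\label{eq:heat}
E(H_Sa)(x+\xi)=(H_{S-\Omega}a)(x).
\end{equation}
For positive definite $\Sigma$, every function in $L^2\{\N(0,\Sigma)\}$ is an orthogonal sum $\sum_{k\ge0}H_\Sigma a_k$, with $a_k$ homogeneous of degree $k$. For $X\sim\N(0,\Sigma)$,
\begin{equation}\label{eq:fock}
\lambda_{\min}(\Sigma)^k\|a\|^2\le E\big[\{(H_\Sigma a)(X)\}^2\big]\le\lambda_{\max}(\Sigma)^k\|a\|^2 .
\end{equation}

\paragraph{P\'olya's inequality \cite{polya}.}
A real polynomial $f$ of degree $k\ge1$ with leading coefficient $a$ satisfies
\begin{equation}\label{eq:polya}
|\{b\in\R:|f(b)|\le t\}|\le4\{t/(2|a|)\}^{1/k}.
\end{equation}

\paragraph{Laguerre's rule \cite[Part V, Problems 77 and 80]{ps}.}
A nontrivial combination of $K$ real exponentials has at most $K-1$ real zeros. Let $g\not\equiv0$ be continuous on $(0,\infty)$, with at most $N$ sign changes and a Laplace transform that converges absolutely on $(0,\infty)$. Then the transform has at most $N$ zeros there, counted with multiplicity.

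\paragraph{Equivalence of Gaussian measures \cite[Theorem A.1]{stein}.}
Let $f_0$ and $f_1$ be spectral densities on $\R^d$. Suppose that $f_0(\omega)|\omega|^s$ is bounded away from $0$ and $\infty$ as $|\omega|\to\infty$ for some $s>d$, and that $\int_{|\omega|>c}(f_1/f_0-1)^2d\omega<\infty$ for some $c$. Then the corresponding centered Gaussian measures are equivalent on bounded domains.

\section{Technical details for \S\ref{sec:equiv}}\label{sec:p3}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:consistent}}

Each direction rests on one lemma.

\begin{lemma}\label{lem:lower}
Let $\cC$ be convex. If $\delta>0$ and $v(\delta)<u$, then $L(\alpha,q)\ge2\delta(q-\alpha-u)$.
\end{lemma}

\begin{proof}
For $|\rho|\le1$, consider the Markov kernel $x\mapsto\rho x+(1-\rho^2)^{1/2}G'$, with $G'\sim\N(0,\Sigma_0)$. It sends the law of $G+\delta Z$ to that of $G+\rho\delta Z$. It sends $\N(0,\Sigma)$ to $\N\{0,\rho^2\Sigma+(1-\rho^2)\Sigma_0\}$, whose covariance is again in $\cC$. Hence $v(b)<u$ for all $|b|\le\delta$.

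Let $\cB$ and $\ell$ be as in the definition of $L(\alpha,q)$, and let $P_0$ be the model with $\beta=0$ and $Y=G$ independent of $Z$. Fix $|b|\le\delta$. By maximal coupling, on an extended probability space there is $R^*\sim\N(0,\Sigma)$, for some $\Sigma\in\cC$, with $P_0(R^*\ne G-bZ)<u$. The pair $(Zb+R^*,Z)$ follows \eqref{eq:model} with effect $b$, and equals $(Y,Z)$ with probability above $1-u$. Honesty gives $P_0(b\in\cB)\ge1-\alpha-u$, so
\[
P_0(b\in\cB,\ |\cB|\le\ell)\ge q-\alpha-u .
\]
Integrating over $|b|\le\delta$ gives $\ell\ge E_0\{|\cB|\,1(|\cB|\le\ell)\}\ge2\delta(q-\alpha-u)$.
\end{proof}

\begin{lemma}\label{lem:line}
For $k\ge1$, let $f_k$ be a polynomial on $\R^n$ of degree at most $k$, and let $\bar f_k$ be its homogeneous part of degree $k$. For $t,\varrho>0$, let $S=\{x:|f_k(x)|\le t\varrho^k\text{ for all }k\}$. If $\sum_{k\ge1}\delta^k\bar f_k(z)\ge\eta$ for some $\delta,\eta>0$, then for every $y\in\R^n$,
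\[
|\{b:y-bz\in S\}|\le8\varrho\,\delta\max\{1,t/(2\eta)\}.
\]
\end{lemma}

\begin{proof}
Some $k$ satisfies $\delta^k|\bar f_k(z)|\ge\eta2^{-k}$. The polynomial $b\mapsto f_k(y-bz)$ has leading coefficient $(-1)^k\bar f_k(z)$, whatever $y$ is. By \eqref{eq:polya}, the measure is at most
\[
4\{t\varrho^k(2\delta)^k/(2\eta)\}^{1/k}=8\varrho\,\delta\{t/(2\eta)\}^{1/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, apply Lemma~\ref{lem:lower} with $u=q-\alpha-\eta$ to every $\delta<\delta(u)$.

For the upper bound, take any $\delta>0$ with $v(\delta)\ge q+\eta$. There is a Borel set $A$ such that
\[
\gamma(z)=P(G+\delta z\in A)-P(G\in A)
\]
satisfies $E\gamma(Z)\ge q+\eta$. Since $\gamma\le1$, we have $Q\{z:\gamma(z)\ge\eta\}\ge q$.

Expand $1_A=\sum_{k\ge0}f_k$ in $L^2\{\N(0,\Sigma_0)\}$, with $f_k=H_{\Sigma_0}a_k$. The density of $\N(\delta z,\Sigma_0)$ relative to $\N(0,\Sigma_0)$ is square integrable, so we may integrate the expansion term by term. By \eqref{eq:heat},
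\[
\gamma(z)=\sum_{k\ge1}\delta^ka_k(z).
\]
Let $t=1/(2\sqrt\alpha)$ and $S=\{x:|f_k(x)|\le t\text{ for all }k\ge1\}$. Orthogonality gives $\sum_{k\ge1}Ef_k(G)^2=\var\{1_A(G)\}\le1/4$. Hence $P(R\notin S)\le1/(4t^2)=\alpha$, and $\cB=\{b:Y-bZ\in S\}$ is honest.

Whenever $\gamma(Z)\ge\eta$, Lemma~\ref{lem:line} gives $|\cB|\le8\delta\max\{1,1/(4\eta\sqrt\alpha)\}$, regardless of $Y$. Since $\alpha+2\eta<1$, we have $\eta\sqrt\alpha<(1-\alpha)\sqrt\alpha/2<1/4$, so this bound equals $2\delta/(\eta\sqrt\alpha)$. Now take the infimum over $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consistent}]
By Theorem~\ref{thm:main}, $L(\alpha,q)\to0$ for all $\alpha<q$ if and only if $\delta(u)\to0$ for all $u\in(0,1)$. The proof of Lemma~\ref{lem:lower} shows that $v$ is even and nondecreasing in $|b|$. The condition is therefore equivalent to $v(b)\to1$ for every $b\ne0$. As $n$ grows, $v(b)$ increases to the total variation distance between the two infinite sequences, which is $1$ exactly when they are singular.
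\end{proof}

\subsection{Proof of Theorem~\ref{thm:vc}}

We replace the unknown covariance in each Hermite polynomial by the estimate $\Pi(xx^\top)$. For $a$ homogeneous of degree $k$, define
\[
\hat a(x)=(H_Sa)(x)\big|_{S=\Pi(xx^\top)} .
\]
A term of $H_Sa$ that has degree $j$ in $S$ has degree $k-2j$ in $x$. Thus $\hat a$ is again homogeneous of degree $k$. The next lemma shows that the substitution costs only a factor exponential in $k$, which Lemma~\ref{lem:line} tolerates.

\begin{lemma}\label{lem:plug}
There is a constant $\varrho=\varrho(\alpha,p,\kappa)$ with the following property. If $a_k$ is homogeneous of degree $k$ with $\|a_k\|\le\kappa^{k/2}$, and $R\sim\N(0,\Sigma)$ with $\Sigma$ in \eqref{eq:vc}, then
\[
P\{|\hat a_k(R)|\le(2/\alpha)\varrho^k\text{ for all }k\ge1\}\ge1-\alpha .
\]
\end{lemma}

\begin{proof}
Let $(N_j)$ be an orthonormal basis of $\cL$, and write $\Pi(RR^\top)-\Sigma=\sum_j\theta_jN_j$. Then $E\theta_j^2=2\tr\{(N_j\Sigma)^2\}\le2\kappa^2$. With $K^2=4p\kappa^2/\alpha$, the event $\mathcal E=\{\max_j|\theta_j|\le K\}$ has probability at least $1-\alpha/2$.

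Let $\mathcal D_j=\frac12\nabla^\top N_j\nabla$. If $a$ has degree $k$ and tensor $\mathsf A$, then the tensor of $\mathcal D_ja$ is $k(k-1)/2$ times the contraction of $\mathsf A$ with $N_j$. The Cauchy--Schwarz inequality gives $\|\mathcal D_ja\|\le(k/2)\|a\|$. The operators $\mathcal D_j$ and $H_\Sigma$ commute, and $H_{\Sigma+\sum_j\theta_jN_j}=H_\Sigma\exp(-\sum_j\theta_j\mathcal D_j)$. Summing over multi-indices $\mu$, we obtain on $\mathcal E$
\[
|\hat a_k(R)|\le\sum_\mu\frac{K^{|\mu|}}{\mu!}\,\big|(H_\Sigma\mathcal D^\mu a_k)(R)\big| .
\]
By \eqref{eq:fock}, the right side has expectation at most
\[
\sum_\mu\frac{(Kk/2)^{|\mu|}}{\mu!}\,\kappa^{k/2}\|a_k\|\le(\kappa e^{pK/2})^k .
\]
Take $\varrho=2\kappa e^{pK/2}$. By Markov's inequality, the probability that $\mathcal E$ occurs and the $k$th bound fails is at most $\alpha2^{-k-1}$. These probabilities sum to $\alpha/2$.
\end{proof}

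\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Part (ii) follows from Lemma~\ref{lem:lower}, with $u$ strictly between $\limsup v(\delta_n)$ and $q-\alpha$.

For (i), write $\delta=\delta_n$ and choose $\eta\in(0,1)$ such that $v(\delta)\ge q+3\eta$ for large $n$. The matrix $\bar\Sigma=I_n+\delta^2\Gamma_n$ lies in $\cC$ for large $n$. Hence there is a Borel set $A$ such that
\[
\gamma(z)=\N(\delta z,I_n)(A)-\N(0,\bar\Sigma)(A)
\]
has $E\gamma(Z)\ge q+3\eta$, and so $Q(\gamma\ge2\eta)\ge q+\eta$. Expand $1_A=\sum_kH_{\bar\Sigma}a_k$. By \eqref{eq:fock}, $\|a_k\|\le\kappa^{k/2}$. Lemma~\ref{lem:plug} shows that
\[
\cB=\{b:|\hat a_k(Y-bZ)|\le(2/\alpha)\varrho^k\text{ for all }k\ge1\}
\]
is honest over $\cC$.

Put $\Omega_z=\bar\Sigma-\delta^2\Pi(zz^\top)$. By \eqref{eq:stable}, $\|\Omega_Z-I_n\|_F\to0$ in probability. By Pinsker's inequality, so does $\TV\{\N(0,\Omega_Z),\N(0,I_n)\}$. For large $n$ there is therefore a set of $z$, of $Q$-probability at least $q$, on which $\gamma(z)\ge2\eta$, this distance is at most $\eta$, and $0\prec\Omega_z\prec2\bar\Sigma$. The last condition makes the density of $\N(\delta z,\Omega_z)$ relative to $\N(0,\bar\Sigma)$ square integrable. For such $z$, \eqref{eq:heat} gives
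\[
\eta\le\N(\delta z,\Omega_z)(A)-\N(0,\bar\Sigma)(A)=\sum_{k\ge1}(H_{\bar\Sigma-\Omega_z}a_k)(\delta z)=\sum_{k\ge1}\delta^k\hat a_k(z).
\]
Lemma~\ref{lem:line}, with $f_k=\bar f_k=\hat a_k$, now yields $|\cB|\le8\varrho\delta/(\alpha\eta)$ for every value of $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

\begin{proof}
Multiply the data by $\Sigma_0^{-1/2}$, so that $R\sim\N(0,I_n)$ and $Z\sim\N(0,\Lambda)$. Let $\lambda_i$ be the eigenvalues of $\Lambda$. If $X$ is a nonnegative quadratic form in centered Gaussian variables with $EX=1$, then $Ee^{-tX}\le(1+2t)^{-1/2}$ for $t>0$. Taking $t=1/(2s)$ gives
\begin{equation}\label{eq:small}
P(X\le s)\le(es)^{1/2}.
\end{equation}

(i) The least squares interval of half-length $(\alpha\|Z\|^2)^{-1/2}$ is honest under independence. Since $E\|Z\|^2=\tr\Lambda$, \eqref{eq:small} gives the upper bound. By Pinsker's inequality, the distributions of $(Y,Z)$ under the effects $0$ and $b$ are within total variation $|b|(\tr\Lambda)^{1/2}/2$. The integration in the proof of Lemma~\ref{lem:lower} then gives the lower bound.

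(ii) In the present coordinates $M=\Lambda$. The variable $R^\top\Lambda R$ has mean $\tr\Lambda$ and variance $2\|\Lambda\|_F^2$, so \eqref{eq:two} is honest. By \eqref{eq:polya}, its length is at most $c(\|\Lambda\|_F/Z^\top\Lambda Z)^{1/2}$. Since $E(Z^\top\Lambda Z)=\|\Lambda\|_F^2$, \eqref{eq:small} gives the upper bound. The Kullback--Leibler divergence of $\N(0,I_n+b^2\Lambda)$ from $\N(0,I_n)$ is
\[
\tfrac12\sum_i\{b^2\lambda_i-\log(1+b^2\lambda_i)\}\le b^4\|\Lambda\|_F^2/4 .
\]
Thus $v(b)\le b^2\|\Lambda\|_F/\sqrt8$, and Lemma~\ref{lem:lower} with $u=(q-\alpha)/2$ gives the lower bound.

(iii) Let $w$ be a leading unit eigenvector of $\Lambda$. The interval $\{b:|w^\top(Y-bZ)|\le\alpha^{-1/2}\}$ is honest, and \eqref{eq:small} bounds its length. For the lower bound, let $\delta=\|\Lambda\|_\op^{-1/2}$, and let $Y\sim\N(0,I_n-\delta^2\Lambda)$ be independent of $Z$. Both $Y-\delta Z$ and $Y+\delta Z$ are standard Gaussian. An honest interval therefore contains both $\delta$ and $-\delta$ with probability at least $1-2\alpha>1-q$. So the minimax length is at least $2\delta$.
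\end{proof}

\section{Technical details for \S\ref{sec:par}}\label{sec:p4}

\subsection{Proofs of Theorem~\ref{thm:id} and Proposition~\ref{prop:ind}}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
(i) The matrix $V(b)=\var(Y-bZ)$ is a polynomial of degree at most two in $b$. Suppose that $\cB_0$ contains three points. Interpolating at them gives
\[
V(b)=f_0(b)I_n+\sum_{j=1}^kf_j(b)C_{\psi_j},
\]
where $k\le3T$, the $\psi_j$ are distinct, the $f_j$ have degree at most two, and $f_1,\dots,f_k$ are not identically zero. If $k\le T$, the coefficients of $t\mapsto V(\beta-t)=\var(R+tZ)$ satisfy \eqref{eq:lmc}.

Let $k>T$. For $b\in\cB_0$, the matrix $V(b)$ also has a representation of the form \eqref{eq:class}. The two representations involve at most $4T$ parameters $\psi$, so they agree term by term. Hence $b$ is a root of at least $k-T$ of $f_1,\dots,f_k$. These polynomials have at most $2k$ roots in total, so $\cB_0$ has at most $2k/(k-T)\le2T+2$ elements.

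For sharpness, take distinct $\psi_0,\dots,\psi_T$ and define
\[
V_0+bV_1+b^2V_2=\tau^2(1+b^2)I_n+\sum_{j=0}^T(b-2j)(b-2j-1)C_{\psi_j}.
\]
For large $\tau$ there is a centered Gaussian $(Y,Z)$ with $\var(Y)=V_0$, $\cov(Y,Z)=-V_1/2$ and $\var(Z)=V_2$. At each $b\in\{0,1,\dots,2T+1\}$, one coefficient in the sum is zero and the rest are positive. At any other $b$, none is zero. So $\cB_0$ consists of these $2T+2$ values.

(ii) If $\beta-t\in\cB_0$ with $t\ne0$, then for some $\Sigma'\in\cC$,
\[
\cov(R,Z)+\cov(Z,R)=t^{-1}\{\Sigma'-\var(R)-t^2\var(Z)\}.
\]
The right side is a continuously differentiable function of $T(r+1)+2$ real parameters. Its range is a null set in the space of symmetric matrices, which has larger dimension. The matrices whose symmetric part lies in a null set also form a null set.
\end{proof}

For the Mat\'ern family we use the standard integral representation
\begin{equation}\label{eq:mix}
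C(\phi,\nu;w)=\frac{\phi^{-2\nu}}{\Gamma(\nu)}\int_0^\infty e^{-w^2/(4s)}s^{\nu-1}e^{-s/\phi^2}\,ds,
\end{equation}
together with a count of zeros modelled on the Rolle argument of \cite{lrw}.

\begin{lemma}\label{lem:rolle}
Let $g(s)=\sum_{j=1}^KP_j(s)s^{a_j}e^{-c_js}$, where $a_j,c_j\in\R$ and the $P_j$ are real polynomials of degree at most $l$. If $g\not\equiv0$, it has at most $(2^K-1)(l+1)-1$ zeros in $(0,\infty)$.
\end{lemma}

\begin{proof}
The case $K=1$ is clear. For $K>1$, divide by $s^{a_K}e^{-c_Ks}$ and differentiate $l+1$ times. The result has the same form, with $K-1$ terms and degrees at most $2l+1$. If it vanishes identically, the quotient is a polynomial of degree at most $l$, and $g$ has at most $l$ zeros. Otherwise, Rolle's theorem and induction bound the number of zeros of $g$ by $(l+1)+(2^{K-1}-1)(2l+2)-1=(2^K-1)(l+1)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
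Suppose that $a_0I_n+\sum_{j=1}^Ka_jC_{\psi_j}=0$. For the Leroux family, the rational function $a_0+\sum_ja_j/(1+\psi_j\omega)$ has $K+1$ zeros and a numerator of degree at most $K$. It therefore vanishes identically. Its poles are distinct, so all coefficients are zero.

For the Mat\'ern family, suppose that some $a_j$ with $j\ge1$ is nonzero. By \eqref{eq:mix},
\[
\sum_{j=1}^Ka_jC(\phi_j,\nu_j;w)=\int_0^\infty e^{-w^2/(4s)}g(s)\,ds,\qquad
g(s)=\sum_{j=1}^K\frac{a_j\phi_j^{-2\nu_j}}{\Gamma(\nu_j)}s^{\nu_j-1}e^{-s/\phi_j^2}.
\]
One nonzero term of $g$ dominates as $s\to\infty$, so $g\not\equiv0$. By Lemma~\ref{lem:rolle}, $g$ has at most $2^K-2$ zeros. After the substitution $t=1/(4s)$, Laguerre's rule shows that the integral vanishes for at most $2^K-2$ values $w>0$. But it vanishes at every positive distance, a contradiction. Hence $a_1=\dots=a_K=0$, and then $a_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

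The first lemma is a form of $4$-independence that is uniform in $n$. The second replaces P\'olya's inequality.

\begin{lemma}\label{lem:sep}
Under design (a) or (b), there is $c>0$ such that, for all large $n$ and all $\psi,\psi_1,\psi_2,\psi_3\in\Psi$,
\[
\dist\{m(C_\psi),\cM(\psi_1,\psi_2,\psi_3)\}\ge c\prod_{j=1}^3|\psi-\psi_j| .
\]
\end{lemma}

\begin{proof}
\emph{Design (a).} Write $\mathsf L=D-W$, and let $\|P\|$ be the Euclidean norm of the coefficients of a polynomial $P$ of degree at most four. For large $n$, every vertex $i$ has a vertex $j_l$ at graph distance $l$, for each $0\le l\le4$. The entry $(\mathsf L^k)_{ij_l}$ is zero for $k<l$, is a nonzero integer for $k=l$, and is bounded for $k\le4$. These entries form a triangular $5\times5$ matrix with bounded inverse. Hence $\sum_lP(\mathsf L)_{ij_l}^2\ge c\|P\|^2$, and summing over $i$ gives
\begin{equation}\label{eq:graph}
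\tr\{P(\mathsf L)^2\}/n\ge c\|P\|^2 .
\end{equation}
Any matrix $A=C_\psi-a_0I_n-\sum_ja_jC_{\psi_j}$ can be written as $P(\mathsf L)F(\mathsf L)^{-1}$, where $F(\omega)=(1+\psi\omega)\prod_j(1+\psi_j\omega)$, the degree of $P$ is at most four, and $P(-1/\psi)=\prod_j(1-\psi_j/\psi)$. The last identity gives $\|P\|\ge c\prod_j|\psi-\psi_j|$. On the spectrum of $\mathsf L$ we have $1\le F\le c'$. By \eqref{eq:graph},
\[
\|P\|\,\|m(A)\|\ge\tr\{P(\mathsf L)A\}/n=\tr\{P(\mathsf L)^2F(\mathsf L)^{-1}\}/n\ge c\|P\|^2,
\]
which proves the claim.

\emph{Design (b).} Here $m(I_n)=0$. The vector $u(\psi)=m(C_\psi)\in\R^4$ has entries $\int C(\psi,\nu;w)\,\pi_k(dw)$, where $\pi_k$ is a measure on $J_k$ with mass bounded above and below. Denote divided differences by square brackets. The space $\cM(\psi_1,\psi_2,\psi_3)$ lies in the span of the bounded vectors $u[\psi_1]$, $u[\psi_1,\psi_2]$ and $u[\psi_1,\psi_2,\psi_3]$. By Newton's interpolation formula, the distance in question is at least
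\[
c\prod_j|\psi-\psi_j|\cdot\big|\det\big(u[\psi_1],u[\psi_1,\psi_2],u[\psi_1,\psi_2,\psi_3],u[\psi_1,\psi_2,\psi_3,\psi]\big)\big| .
\]
By multilinearity, this determinant is the integral, against $\pi_1\otimes\dots\otimes\pi_4$, of the same determinant $\mathsf D$ formed from the four functions $C(\cdot,\nu;w_k)$. The function $\mathsf D$ is continuous on the compact connected set $\Psi^4\times J_1\times\dots\times J_4$. It suffices to show that it never vanishes, since it then has constant sign and is bounded away from zero.

If $\mathsf D=0$, some nontrivial combination $\sum_ka_kC(\cdot,\nu;w_k)$ has four zeros, counted with multiplicity. By \eqref{eq:mix}, this combination is a positive factor times the Laplace transform, at $\phi^{-2}$, of $s^{\nu-1}\sum_ka_ke^{-w_k^2/(4s)}$. The latter function has at most three zeros, so Laguerre's rule gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
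A measurable set $F\subset[-\bar\beta,\bar\beta]$ with $|F|>0$ contains points $b_1,b_2,b_3$ with the following property. Let $V(b)=V_0+bV_1+b^2V_2$ be vector valued, and let each $V(b_j)$ be within $\varepsilon$ of a linear space $\cM$. Then
\[
\dist(V_2,\cM)\le18\varepsilon/|F|^2,\qquad \dist\{V(b),\cM\}\le72\bar\beta^2\varepsilon/|F|^2\quad(|b|\le\bar\beta).
\]
\end{lemma}

\begin{proof}
Choose $b_1,b_3\in F$ within $|F|/8$ of $\inf F$ and $\sup F$, respectively. The part of $F$ outside $[b_1+|F|/3,\,b_3-|F|/3]$ has measure at most $11|F|/12$, so we can choose $b_2\in F$ in this interval. The weights $w_j=\prod_{i\ne j}(b_j-b_i)^{-1}$ satisfy $\sum_j|w_j|\le18/|F|^2$. Both bounds follow from Lagrange's formulas $V_2=\sum_jw_jV(b_j)$ and $V(b)=\sum_jw_jV(b_j)\prod_{i\ne j}(b-b_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $e_n=\|m(RR^\top-\Sigma)\|$, with $\Sigma$ the true covariance. Then $Ee_n^2\le\alpha\varepsilon_n^2$, which proves honesty. The matrices $M_k$ and the members of $\cC$ have bounded operator norms. In design (b) this follows from bounding row sums, because the locations are separated and the Mat\'ern function decays exponentially. Hence $\varepsilon_n=O(n^{-1/2})$ and $e_n=O_p(n^{-1/2})$.

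Put $V(b)=m\{(Y-bZ)(Y-bZ)^\top\}$, whose leading coefficient is $m(ZZ^\top)$. Fix $r>0$. Let $F_1$ be the closed set of those $b\in\cB_n$ for which the defining inequality holds with a parameter within $r$ of $\psi$, and let $F_2=\cB_n\setminus F_1$.

If $|F_2|>0$, apply Lemma~\ref{lem:three} to $F_2$ with $b=\beta$. The three fitted parameters are at distance more than $r$ from $\psi$, so Lemma~\ref{lem:sep} gives
\[
c\sigma^2r^3\le e_n+72\bar\beta^2\varepsilon_n/|F_2|^2 .
\]
Thus $|F_2|=O_p(n^{-1/4})$ for each fixed $r$.

Applying Lemma~\ref{lem:three} to $F_1$ gives $\Delta_r|F_1|^2\le18\varepsilon_n$, which proves the rate in (ii). For the last assertion of (ii), take $r=|\psi_Z-\psi|/2$ and apply Lemma~\ref{lem:sep} at $\psi_Z$.

Finally, $\psi'\mapsto m(C_{\psi'})$ is Lipschitz uniformly in $n$. So for $b\in F_1$, the vector $V(b)$ is within $\varepsilon_n+c'r$ of $\cM(\psi,\psi,\psi)$. Lemma~\ref{lem:three} gives $\Delta_0|F_1|^2\le18(\varepsilon_n+c'r)$. Letting $n\to\infty$ and then $r\to0$ proves (i).
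\end{proof}

\subsection{Proof of Theorem~\ref{thm:infill}}

We use quadratic variations of high order, as in \cite{anderes}. Let $\Delta_h^k$ be the $k$th forward difference with step $h$ in the first coordinate. For a continuous function $x$ on $[0,1]^d$, put
\[
V_{jk}(x)=\int_{[0,1/2]^d}\{\Delta_{2^{-j}}^kx(s)\}^2ds
\]
if $k2^{-j}\le1/2$, and $V_{jk}(x)=0$ otherwise. Let $S$ be the set of $x$ for which there is $\nu>0$ such that, for all sufficiently large $k$,
\begin{equation}\label{eq:S}
a_k(x)=\lim_{j\to\infty}2^{2j\nu}V_{jk}(x)\in(0,\infty),\qquad
\lim_{l\to\infty}\frac1{l^2}\sum_{j=1}^{l^2}2^{jd/2}\{2^{2j\nu}V_{jk}(x)-a_k(x)\}=0 .
\end{equation}
Necessarily $\nu=\nu(x)=\lim_k\lim_j\{-\log_2V_{jk}(x)\}/(2j)$. So $S$ is a Borel set. It is also invariant under multiplication by nonzero scalars.

\begin{lemma}\label{lem:qv}
A centered Gaussian Mat\'ern field $X$ with smoothness $\nu$ satisfies $X\in S$ and $\nu(X)=\nu$ almost surely.
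\end{lemma}

\begin{proof}
Fix $k>\nu+1$. The spectral density is $f(\omega)=c(\phi^{-2}+|\omega|^2)^{-\nu-d/2}$. Let $g(\xi)=\{2\sin(\xi_1/2)\}^{2k}\le4^k\min(1,|\xi|^{2k})$. For large $j$ and $h=2^{-j}$,
\[
h^{-2\nu}EV_{jk}(X)=c'\int g(\xi)(h^2\phi^{-2}+|\xi|^2)^{-\nu-d/2}d\xi=a+O(h^2),
\]
with $a>0$, because $\int g(\xi)|\xi|^{-2\nu-d-2}d\xi<\infty$.

Put $s=4\nu+d$ and $u=s/2+1/4$. Since $d\le3$, we have $u<2k$, $u<s$ and $2k+u>s$. For $j'\ge j$ and $\rho=2^{j-j'}$, Isserlis' formula and Plancherel's theorem give
\[
0\le\cov\{V_{jk}(X),V_{j'k}(X)\}\le c\int g(h\omega)g(\rho h\omega)f(\omega)^2d\omega
\le c'h^s\rho^u\int_0^\infty\min(1,t^{2k})\,t^{u-s-1}dt .
\]
Here we used $g(\rho\xi)\le4^k|\rho\xi|^u$, and the last integral is finite.

The variables $X_j=2^{jd/2}\{2^{2j\nu}V_{jk}(X)-a\}$ therefore have means $O(2^{-j/2})$ and covariances $O(2^{-|j-j'|/4})$. It follows that $\sum_j2^{-jd}EX_j^2<\infty$ and $E(l^{-2}\sum_{j\le l^2}X_j)^2=O(l^{-2})$. The Borel--Cantelli lemma gives both limits in \eqref{eq:S}.
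\end{proof}

\begin{lemma}\label{lem:twopoints}
If $x,z\in S$ and $\nu(x)<\nu(z)\le\nu(x)+d/4$, then $x+tz\in S$ for at most two values of $t$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(x)$ and take $k$ large. Since $V_{jk}^{1/2}$ is a seminorm and $2^{2j\nu}V_{jk}(z)\to0$, we have $2^{2j\nu}V_{jk}(x+tz)\to a_k(x)$ for every $t$. So if $x+tz\in S$, then it has the same $\nu$ and $a_k$ as $x$, and
\[
F_l(t)=\frac1{l^2}\sum_{j=1}^{l^2}2^{jd/2}\{2^{2j\nu}V_{jk}(x+tz)-a_k(x)\}\to0 .
\]
Suppose that this happens for three values of $t$, and choose $k$ large enough for all three. Each $F_l$ is quadratic in $t$, so its leading coefficient $l^{-2}\sum_{j\le l^2}2^{j(d/2+2\nu)}V_{jk}(z)$ tends to zero. This is impossible, because $V_{jk}(z)\sim a_k(z)2^{-2j\nu(z)}$ and $d/2+2\nu-2\nu(z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infill}]
(i) Let $\cB=\{b:Y-bZ\in S\}$. By Lemma~\ref{lem:qv}, both $U$ and $Z$ lie in $S$ almost surely, whatever their dependence. In particular, $\cB$ is valid. If $\nu_U<\nu_Z\le\nu_U+d/4$, apply Lemma~\ref{lem:twopoints} with $x=U$ and $z=Z$.

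If $\nu_Z<\nu_U\le\nu_Z+d/4$, then a value $b\ne\beta$ lies in $\cB$ exactly when $Z+U/(\beta-b)\in S$. By Lemma~\ref{lem:twopoints}, $Z+tU\in S$ for at most two values of $t$, and one of them is $0$. So $\cB$ has at most one element besides $\beta$.

(ii) Fix $b\ne\beta$, and put $t=\beta-b$. The field $X=Y-bZ$ is Gaussian with spectral density $f_1=f_U+t^2f_Z$. If $\nu_U=\nu_Z$, then $f_1/f_0-1=O(|\omega|^{-2})$ for a Mat\'ern density $f_0$ with the same leading term. Otherwise, let $f_0$ be the rougher of the two summands, so that $f_1/f_0-1=O(|\omega|^{-2|\nu_Z-\nu_U|})$. In both cases $f_1/f_0-1$ is square integrable at infinity. The law of $X$ therefore has a density $\rho$ relative to a Mat\'ern law $\gamma$.

Let $\pi$ be the law of $(X,Z)$, and $Q$ the law of $Z$. The measure $\pi'(dx,dz)=\pi(dx,dz)/\{1+\rho(x)\}$ has total mass $w<1$ and marginals $\pi_1'\le\gamma$ and $\pi_2'\le Q$. Hence
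\[
\pi''=\pi'+(\gamma-\pi_1')\otimes(Q-\pi_2')/(1-w)
\]
is a joint distribution with marginals $\gamma$ and $Q$, and $\pi\ll\pi''$. A valid set satisfies $b\in\cB(x+bz,z)$ for $\pi''$-almost every $(x,z)$, and thus for $\pi$-almost every $(x,z)$. So $P\{b\in\cB(Y,Z)\}=1$ for every $b$, and Fubini's theorem completes the proof.
\end{proof}

\end{document}
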